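# The length of $\mathcal D\cdot\frac1f$ without Hodge modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mustață and Olano proved that, for an isolated hypersurface singularity of reduced genus $g$, the $\mathcal D$-module generated by $1/f$ has length at least $g+2$, and they characterized equality. Their proof uses mixed Hodge modules. We prove the full theorem from three short lemmas on differential forms of top degree. The only theorem on $\mathcal D$-modules that we use is Kashiwara's equivalence.

## 1. Introduction

Let $X$ be a smooth irreducible complex algebraic variety of dimension $n\ge3$. Let $f\in\mathcal O_X(X)$ define a reduced irreducible hypersurface $Z$, and let $P\in Z$ be a point such that $Z\smallsetminus\{P\}$ is smooth. If $E$ is the reduced fibre over $P$ in a log resolution of $(Z,P)$, the *reduced genus* is
$$g=h^{n-2}(E,\mathcal O_E)=h^0(E,\omega_E).$$
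Let $I_0=\mathcal J(f^{1-\epsilon})$ be the multiplier ideal, for $0<\epsilon\ll1$. We write $\ell$ for length as a $\mathcal D_X$-module. All modules are quasi-coherent over $\mathcal O_X$.

**Theorem.** *The submodule $\mathcal D_X\cdot I_0\frac1f$ of $\mathcal O_X[1/f]$ has length $g+2$. Consequently*
$$\ell\big(\mathcal D_X\cdot\tfrac1f\big)\ge g+2,$$
*with equality if and only if $\frac1f\in\mathcal D_X\cdot I_0\frac1f$.*

The second sentence is [MO, Theorem 1.1]. It follows from the first because $\mathcal D_X\cdot I_0\frac1f\subseteq\mathcal D_X\cdot\frac1f$.

### Previous work

Bitoun and Schedler [BS] conjectured that equality always holds, and proved this for weighted homogeneous $f$. Mustață and Olano [MO] proved the Theorem and disproved the conjecture. Their proof rests on the theory of mixed Hodge modules and on two computations within it: the lowest Hodge piece of $\mathcal O_X[1/f]$, due to Saito [S1], and that of the intersection cohomology module, for which they cite [O].

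Bitoun [B] later expressed the length through the pole order filtration on the cohomology of the local complement of $Z$, building on Vilonen's theorem [V]. His derivation of the lower bound uses Karpishpan's comparison of the pole order and Hodge filtrations [K]. It relies on [MO] to identify the dimension of the lowest Hodge piece with $g$. Saito [S2] computed the length of $\mathcal D_Xf^{-\alpha}$ using the $V$-filtration on the saturated Brieskorn lattice.

### What is new

The contribution is the proof. It uses no Hodge modules or mixed Hodge structures. It also needs no $V$-filtration, intersection cohomology, Riemann–Hilbert correspondence or holonomicity.

The Hodge-theoretic results imported by [MO] are replaced by Lemmas 1 and 2 below, which follow from Serre vanishing and Stokes' theorem respectively. Lemma 3 is [MO, Proposition 2.3], and we reprove it. The idea of testing membership in a $\mathcal D$-submodule modulo exact forms comes from [V] and [B]. No result of these papers is assumed.

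### Standard tools

We use embedded resolution of singularities [Hi], Serre vanishing, basic de Rham theory, and the following textbook facts.

* **(GR)** Grauert–Riemenschneider vanishing [L, Theorem 4.3.9]: if $W$ is smooth and has a proper birational morphism to an affine variety, then $H^1(W,\omega_W)=0$.
* **(K1)** The $\mathcal D_X$-module $\mathcal O_X$ is simple. If $Z$ is smooth and connected, then $\mathcal O_X[1/f]/\mathcal O_X$ is also simple.
* **(K2)** Let $Q$ be a $\mathcal D_X$-module supported at $P$, and let $Q_0$ be the subspace killed by the ideal of $P$. In local coordinates, $Q=\mathbb C[\partial_1,\dots,\partial_n]\otimes Q_0$. Its submodules are the $\mathbb C[\partial_1,\dots,\partial_n]\otimes W$, for subspaces $W\subseteq Q_0$.

The simplicity of $\mathcal O_X$ is elementary. The rest of (K1) and (K2) is Kashiwara's equivalence [HTT, §1.6], for a smooth hypersurface and for a point.

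## 2. Setup and three lemmas

### Reduction to a neighbourhood of $P$

A nonzero $\mathcal D_X$-submodule $M\subseteq\mathcal O_X[1/f]$ meets $\mathcal O_X$, so it contains $\mathcal O_X$. Moreover,
$$M\supsetneq\mathcal O_X\quad\Longrightarrow\quad \mathcal O_X[1/f]/M\ \text{ is supported at }P.\tag{1}$$
Indeed, a function regular off $P$ is regular, so $M/\mathcal O_X$ is nonzero on $X\smallsetminus\{P\}$. Now apply (K1) on that open set.

By (1), restriction to an open neighbourhood of $P$ is a bijection on $\mathcal D$-submodules of $\mathcal O_X[1/f]$. We may therefore assume that $X=\operatorname{Spec}R$, with étale coordinates $x_1,\dots,x_n$ generating the ideal $\mathfrak m$ of $P$. Put $\mathcal D=\mathcal D_X(X)$ and $U=X\smallsetminus Z$.

We identify $u\in R_f$ with the form $u\,dx_1\wedge\dots\wedge dx_n$ on $U$. The exact algebraic $n$-forms then make up the subspace
$$\Theta=\sum_i\partial_iR_f .$$
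Since $\mathcal D=R+\sum_i\partial_i\mathcal D$, every $R$-submodule $N\subseteq R_f$ satisfies
$$\mathcal DN+\Theta=N+\Theta.\tag{2}$$

### The resolution

Choose an embedded resolution $\pi:Y\to X$ of $Z$. We take it to be a composite of blow-ups of smooth connected centres lying over $P$, starting with $P$ itself. After each blow-up, the reduced fibre over $P$ is a simple normal crossing (snc) divisor.

Let $T=\pi^{-1}(P)_{\rm red}$, and let $Z'$ be the strict transform of $Z$. Then $\Delta=Z'+T$ is snc, $Y\smallsetminus\Delta=U$, and the components of $T$ are projective. We may take $E=T|_{Z'}$.

Define two $R$-submodules of $R_f$:
$$A=H^0(Y,\omega_Y(Z'))\ \subseteq\ B=H^0(Y,\omega_Y(\Delta)).$$
Since $\lfloor(1-\epsilon)\pi^*Z\rfloor=\pi^*Z-\Delta$, the definition of the multiplier ideal says exactly that
$$B=I_0\tfrac1f .$$
Also $A\supsetneq R$, because $A$ contains both $R$ and $\mathfrak m^r\frac1f$ for large $r$.

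The following three lemmas are proved in Section 4. None of them involves $\mathcal D$-modules.

**Lemma 1.** $A\subseteq\mathfrak m^r\frac1f+\Theta$ *for every $r\geq 0$.*

**Lemma 2.** $B\cap\Theta\subseteq A$.

**Lemma 3.** $\dim_{\mathbb C}B/A=g$.

## 3. Proof of the Theorem

Let $M$ be any $\mathcal D$-submodule with $R\subsetneq M\subseteq R_f$. By (1), we can apply (K2) to $Q=R_f/M$. It shows that the length of a submodule of $Q$ equals the dimension of its image in
$$Q\Big/\sum_i\partial_iQ=R_f/(M+\Theta).$$
By (2), every $R$-submodule $N\subseteq R_f$ therefore satisfies
$$\ell\Big(\frac{\mathcal DN+M}{M}\Big)=\dim\frac{N+M+\Theta}{M+\Theta}.\tag{3}$$
We use this formula twice.

First take $N=A$. By (1), $M$ contains $\mathfrak m^r\frac1f$ for some $r$. Lemma 1 then shows that the right side of (3) is zero. So $\mathcal DA$ is contained in every submodule $M\supsetneq R$. Since $\mathcal DA\supsetneq R$, the quotient $\mathcal DA/R$ is simple, and hence $\ell(\mathcal DA)=2$.

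Now take $M=\mathcal DA$ and $N=B$. By (2), (3), Lemma 2 and Lemma 3,
$$\ell(\mathcal DB/\mathcal DA)=\dim\frac{B+\Theta}{A+\Theta}=\dim\frac{B}{A+(B\cap\Theta)}=\dim\frac BA=g .$$
Thus $\ell(\mathcal DB)=g+2$. $\qquad\blacksquare$

## 4. Proofs of the lemmas

### Proof of Lemma 1

For a divisor $C\ge T$ supported on $T$, consider the complex
$$K(C)=\Omega_Y^\bullet(\log\Delta)\otimes\mathcal O_Y(-C),$$
a subcomplex of the algebraic logarithmic de Rham complex. Its top term is $\omega_Y(\Delta-C)$.

*For each component $T_i$ of $T$, the inclusion $K(C+T_i)\subseteq K(C)$ is a quasi-isomorphism.* To see this, take local coordinates $y_1,\dots,y_n$ adapted to $\Delta$, with $T_i=\{y_1=0\}$. Contraction $\iota$ with $y_1\,\partial/\partial y_1$ preserves both complexes. A local section of $K(C)$ is a sum of terms $h\,y^Ce$. Here $h$ is regular, $y^C$ is the monomial equation of $C$, and $e$ is a wedge product of the standard basis elements of $\Omega^1_Y(\log\Delta)$. If $c\ge1$ is the coefficient of $T_i$ in $C$, Cartan's formula gives
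$$(d\iota+\iota d)(h\,y^Ce)=\Big(ch+y_1\frac{\partial h}{\partial y_1}\Big)y^Ce .$$
So multiplication by $c$ is locally null-homotopic on $K(C)/K(C+T_i)$, and this quotient is acyclic.

Next choose $G\ge T$, supported on $T$, with $\mathcal O_Y(-G)$ ample. Such a divisor is built one blow-up at a time, by adding the new exceptional divisor to a large multiple of the pullback of the previous choice. Adding components one by one, we obtain
$$\mathbb H^n(Y,K(kG))\xrightarrow{\ \sim\ }\mathbb H^n(Y,K(T))\qquad(k\ge1).$$
For $k\gg0$, the terms of $K(kG)$ have no higher cohomology, by Serre vanishing. Every class on the left is then represented by a global section of $\omega_Y(\Delta-kG)$.

An element $\alpha\in A$ is a section of the top term of $K(T)$, so it defines a class on the right. Let $\alpha_k\in H^0(Y,\omega_Y(\Delta-kG))$ represent the same class. Since $U$ is affine, $\mathbb H^n(U,\Omega_U^\bullet)=R_f/\Theta$. Restricting to $U$ thus gives
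$$\alpha-\alpha_k\in\Theta.$$

Finally, $\alpha_k\in B$, so $\alpha_k=h/f$ with $h\in R$. Its order, as a form, along the exceptional divisor of the first blow-up is
$$\operatorname{ord}_Ph-\operatorname{ord}_Pf+n-1\ \ge\ k-1.$$
Hence $h\in\mathfrak m^r$ once $k\geq r+n$. $\qquad\blacksquare$

The homotopy used here is classical; see [EV, §2]. Its combination with Serre vanishing resembles Hara's argument in positive characteristic [Ha].

### Proof of Lemma 2

We must show that an exact form in $B$ has no pole along $T$. This follows from part (a) of the next statement, with $(S,\Gamma)=(Y,\Delta)$. Part (b) is the top-degree case of a theorem of Deligne [D, §3.2], but this case has a direct proof.

**Claim.** *Let $S$ be a smooth variety of dimension $m$ and let $\Gamma$ be a reduced snc divisor on $S$. Suppose that $\theta\in H^0(S,\omega_S(\Gamma))$ has zero class in $H^m(S\smallsetminus\Gamma,\mathbb C)$. Then:*

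*(a) $\theta$ has no pole along any projective component of $\Gamma$;*

*(b) if $S$ is projective, then $\theta=0$.*

We use induction on $m$. The case $m=0$ is trivial.

(a) Let $\Gamma_1$ be a projective component, and put $\Gamma'=(\Gamma-\Gamma_1)|_{\Gamma_1}$. The residue of $\theta$ along $\Gamma_1$ is a section of $\omega_{\Gamma_1}(\Gamma')$. For an $(m-1)$-cycle $\gamma$ in $\Gamma_1\smallsetminus\Gamma'$, let $\tau\gamma\subset S\smallsetminus\Gamma$ be a small circle bundle over $\gamma$. The residue formula gives
$$2\pi i\int_\gamma\operatorname{Res}\theta=\int_{\tau\gamma}\theta=0 .$$
So $\operatorname{Res}\theta$ has zero class. It vanishes by (b) in dimension $m-1$, which proves (a).

(b) By (a), $\theta$ is holomorphic on $S$. Its pullback to each component $\Gamma_i$ is the zero form, since $\dim\Gamma_i<m$. It follows that its class in $H^m(\Gamma,\mathbb C)$ is zero. Indeed, by Mayer–Vietoris this group is computed by the double complex of smooth forms on the $\Gamma_i$ and their intersections, and the class is represented there by $(\theta|_{\Gamma_i})_i=0$.

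The exact sequence
$$H^m_c(S\smallsetminus\Gamma,\mathbb C)\to H^m(S,\mathbb C)\to H^m(\Gamma,\mathbb C)$$
now shows that $\theta$ is cohomologous on $S$ to a closed smooth form $\psi$ with compact support in $S\smallsetminus\Gamma$. Since $\theta$ is exact on $S\smallsetminus\Gamma$, two applications of Stokes' theorem give
$$\int_S\theta\wedge\bar\theta=\int_{S\smallsetminus\Gamma}\theta\wedge\bar\psi=0 .$$
The form $i^{m^2}\theta\wedge\bar\theta$ is nonnegative, and positive wherever $\theta\neq0$. Hence $\theta=0$. $\qquad\blacksquare$

### Proof of Lemma 3

We first check that
$$H^0(Y,\omega_Y(T))=R,\qquad H^1(Y,\omega_Y(T))=0.\tag{4}$$
These are the groups $H^0$ and $H^1$ of $\omega_X$, so it suffices to show that they are unchanged by each blow-up $\sigma:Y_{j+1}\to Y_j$ in the resolution.

Let $T^{(j)}$ be the reduced exceptional divisor of $Y_j\to X$, with $T^{(0)}=0$. Suppose that the centre of $\sigma$ has codimension $c\geq2$ and lies on $e$ components of $T^{(j)}$. If $F$ is the new exceptional divisor, then
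$$K_{Y_{j+1}}+T^{(j+1)}=\sigma^*\big(K_{Y_j}+T^{(j)}\big)+aF,\qquad a=c-e\ge0 .$$
At the first step $c=n\ge3$, and at later steps $e\ge1$. So $a\le1$ whenever $c=2$.

The sheaf $\mathcal O(aF)/\mathcal O$ has a filtration with quotients $\mathcal O_F(bF)$, for $1\le b\le a$. On the fibres $\mathbb P^{c-1}$ these restrict to $\mathcal O(-b)$, which in this range has neither $H^0$ nor $H^1$. Therefore
$$\sigma_*\mathcal O(aF)=\mathcal O,\qquad R^1\sigma_*\mathcal O(aF)=R^1\sigma_*\mathcal O=0.$$
The projection formula and the Leray sequence now give (4).

Consider the three adjunction sequences
$$0\to\omega_Y\to\omega_Y(Z')\to\omega_{Z'}\to0,$$
$$0\to\omega_Y(T)\to\omega_Y(\Delta)\to\omega_{Z'}(E)\to0,$$
$$0\to\omega_{Z'}\to\omega_{Z'}(E)\to\omega_E\to0 .$$
Their left-hand terms have no $H^1$, by (GR) and (4). The first two therefore give isomorphisms
$$A/R\cong H^0(\omega_{Z'}),\qquad B/R\cong H^0(\omega_{Z'}(E)),$$
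both induced by the residue along $Z'$. The third then gives
$$B/A\ \cong\ H^0(\omega_{Z'}(E))\big/H^0(\omega_{Z'})\ \cong\ H^0(E,\omega_E).\qquad\blacksquare$$

## 5. Remarks

**The reduced genus is well defined.** The last isomorphism above holds for every log resolution of $(Z,P)$. The spaces $H^0(\omega_{Z'})$ and $H^0(\omega_{Z'}(E))$ do not depend on the resolution, since any two resolutions are dominated by a third and pullback preserves regular and logarithmic forms. So our choice of resolution does not affect $g$.

**The exact excess.** Taking $M=\mathcal DB$ and $N=R\frac1f$ in (3) gives
$$\ell\big(\mathcal D\cdot\tfrac1f\big)=g+2+\dim\frac{R\frac1f+\Theta}{I_0\frac1f+\Theta}.$$
This is an algebraic counterpart of Bitoun's formula [B]. It says that the Bitoun–Schedler equality holds exactly when every $n$-form with a simple pole along $Z$ is cohomologous on $U$ to a form with logarithmic poles on $(Y,\Delta)$.
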